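\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\PP}{{\cal P}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\title{Abel--Prym maps in arbitrary dimension: theta-function inversion, Galois groups, and the Clebsch system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separation of variables found by Fedorov, Magri and Skrypnyk for the Clebsch system leads to an eight-to-one map from a product of two genus 3 curves to a Prym surface. We study the analogous maps, on one curve or on two, for Prym varieties of any dimension.

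We compute their degree and invert them by explicit theta-functions, whose gradients sort the zeros into the separate preimages. We also prove that the Galois group of each map is the full symmetric group.

For the Clebsch system this gives closed formulas for the two equations of degree 8 satisfied by the separating variables, and shows that they cannot be solved by radicals. For the extension of the system to three degrees of freedom it solves an inversion problem posed by Skrypnyk.
\end{abstract}

\section{Introduction: the quadratures, their curves and their Prym variety.}

In \cite{FMS1} Fedorov, Magri and Skrypnyk reduced the two commuting flows of the Clebsch system, with rescaled times $t_1,t_2$, to the quadratures
\begin{equation}\label{quad}
\frac{x_1^{j-1}\,dx_1}{w(w^2-g(x_1))}+\frac{\sqrt2\,x_2^{j-1}\,dx_2}{W(W^2-g(x_2))}=dt_j,\qquad j=1,2 .
\end{equation}
The points $(x_1,w)$ and $(x_2,W)$ move on the genus 3 curves
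\begin{equation}\label{curves}
C:\ (w^2-g(x))^2=4C_1^2\Phi(x),\qquad K:\ (W^2-g(x))^2=\Psi(x).
\end{equation}
Here $\Phi=(x+j_1)(x+j_2)(x+j_3)$ and $\Psi=g^2-4C_1^2\Phi$, while $C_1\ne0$ and the coefficients of the quadratic polynomial $g$ are constants of motion.

In \cite{FMS2} the same authors proved that \eqref{quad} defines a map of degree 8 from $C\times K$ to a Prym surface. The $K$-components of the preimages are the zeros of a theta-function. The $C$-components are found from a transcendental equation, or by passing to a genus 9 covering of $C$. The argument rests on intersecting curves in a surface, so it is confined to two degrees of freedom. It also leaves open whether the equation of degree 8 can be replaced by simpler ones.

In higher dimension there is a difficulty even for one curve: the usual Prym theta-function in $n$ variables has $2n$ zeros on the curve, rather than $n$ (\cite[Cor.~5.6]{Fay}, see also \cite{She26}). Sheinman \cite{She24,She25} obtained an inversion theorem for curves with a suitable second involution, a condition which allows at most four branch points. The inversion of the quadratures of the extended Clebsch system is listed as an open problem in \cite{Skr}.

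Below we define Abel--Prym maps in every dimension and state the main result, Theorem \ref{main}. Section 2 determines their branching and Galois group. Section 3 constructs the theta-functions and proves the inversion theorem. Section 4 returns to the Clebsch system and its extension.

Several related results should be mentioned. For one curve and an unramified covering, the degree was computed by Casalaina-Martin in the appendix to \cite{LZ}. Kr\"amer \cite{Kr13} showed that the difference map of a general curve of even genus has alternating or symmetric Galois group. Wilson \cite{Wil}, building on work of Ballico, obtained the symmetric group for maximal line subbundles of a rank 2 bundle which varies over the whole moduli space. In the present paper the curves stay fixed and need not be general. Our use of tangent hyperplanes goes back to Andreotti \cite{And} and is close in spirit to \cite{Kr22}; the monodromy arguments follow the method of Harris \cite{Har}.

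\paragraph{The curves.}
Let $\pi:C\to E$ be a double covering of smooth connected complex projective curves. Let $E$ have genus $h\ge1$, and let the covering involution $\sigma$ have $2k+2$ fixed points $Q_1,\dots,Q_{2k+2}$, where $k\ge1$. Then $\Prym(C,\sigma)$ has dimension $n=h+k$, and $C$ has genus $n+h$. The Clebsch case is $h=k=1$.

A second curve appears when $E$ carries a function $x$ of degree 2 such that
\begin{itemize}
\item[(T)] the values $x(Q_j)$ differ from each other and from the $2h+2$ critical values of $x$ on $E$.
\end{itemize}
It is given by the bigonal construction
$$
K=\{P_1+P_2\in C^{(2)}\mid \pi(P_1)+\pi(P_2)\ \text{is a fibre of}\ x\}.
$$

\begin{theorem}[S. Pantazis \cite{Pan}, see also \cite{Don}]\begin{description}
\item{1)} The curve $K$ is smooth and connected. The involution $\sigma$ acts on it with $2h+2$ fixed points $Z_j$, which are divisors of the form $P+\sigma P$. The quotient ${\cal E}=K/\sigma$ has genus $k$, and the covering $K\to{\cal E}$ again satisfies \textup{(T)}.
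\item{2)} The varieties $\Prym(C,\sigma)$ and $\Prym(K,\sigma)$ are dual.
\end{description}
\end{theorem}

{\it We assume throughout that $C$ and $K$ are not hyperelliptic.} For $C$ this is automatic if $k\ge2$, since on a hyperelliptic curve any other involution has at most four fixed points. Under (T) it is also automatic if $h\ge2$, since a hyperelliptic involution of $C$ would induce that of $E$ and preserve the branch points. Thus under (T) the assumption matters only for $n=2$.

\paragraph{The periods and the maps.}
Following \cite[Ch.~V]{Fay}, take a canonical basis of $H_1(C,{\mathbb Z})$ formed by cycles $A_j,B_j,\sigma A_j,\sigma B_j$ for $j\le h$, and by cycles $A_j=-\sigma A_j$, $B_j=-\sigma B_j$ for $h<j\le n$. Put
$$
\Delta=\text{diag}(\delta_1,\dots,\delta_n),\qquad \delta_j=1\ \ (j\le h),\qquad \delta_j=2\ \ (j>h).
$$
Normalize the column $\omega$ of $n$ anti-symmetric holomorphic differentials so that its periods $\la_j$ over $A_j$ are the columns of $\Delta$. By the bilinear relations, its periods $\mu_j$ over $B_j$ form a symmetric matrix $\tau$ with $\text{Im}\,\tau>0$. The torus
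$$
\T={\mathbb C}^n/\Lambda,\qquad \Lambda=\Delta{\mathbb Z}^n+\tau{\mathbb Z}^n,
$$
is $\Jac(C)/\pi^*\Jac(E)$, the dual of $\Prym(C,\sigma)$. Define $\A:C\sqcup K\to\T$ by
$$
\A(P)=\int_{Q_1}^P\omega\quad\text{on } C,\qquad \A(P_1+P_2)=\A(P_1)+\A(P_2)\quad\text{on } K .
$$
Then $\A\circ\sigma=-\A$ and $\A(Z_j)=0$. We write $\omega=d\A$ on $K$ as well. The {\it Abel--Prym maps} are
$$
\PP_{a,b}:\ Y_{a,b}=C^{(a)}\times K^{(b)}\to\T,\qquad y\mapsto\sum_{p\in y}\A(p),
$$
where $y$ is regarded as a divisor on $C\sqcup K$. For $b=0$ neither $x$ nor $K$ is needed. In that case $E$ may be any curve of genus $h$, and all mention of $K$ is to be omitted.

\begin{theorem}\label{main}
Let $a+b=n$, $a\ge1$, $b\ge0$.
\begin{description}
\item{1)} The map $\PP_{a,b}$ has degree $d=2^{h+b}\binom nb$. Its Galois group is the symmetric group ${\mathfrak S}_d$, even over the field of all meromorphic functions on ${\mathbb C}^n$.
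\item{2)} Whenever the fibre over $z\in\T$ is finite, the $nd$ points which make up the preimages are, with multiplicities, the zeros of
$$
\Xi_{a-1,b}(z-\A(P)),\ \ P\in C,\qquad\text{and}\qquad \Xi_{a,b-1}(z-\A(R)),\ \ R\in K .
$$
Here $\Xi_{r,s}$ is the theta-function \eqref{Xi}, of order $2^{h+s-1}\binom{n-1}{s}$.
\item{3)} For generic $z$, two of these zeros belong to the same preimage if and only if they satisfy the relation \eqref{match}.
\end{description}
\end{theorem}

The map of \cite{FMS2} is $\PP_{1,1}$. We first settle the degree. Identify $H_*(\T,{\mathbb Z})$, with the product induced by addition, with the exterior algebra of $\Lambda$.

\begin{proposition}\label{class}
Let ${\bf c}=\sum_j(2/\delta_j)\,\la_j\wedge\mu_j$. For all $a,b$,
$$
(\PP_{a,b})_*[Y_{a,b}]=\frac{2^b}{a!\,b!}\,{\bf c}^{\,a+b}.
$$
For $a+b=n$ the degree is therefore $2^{h+b}\binom nb$. Moreover, the components of $\omega$ form a basis of the anti-symmetric holomorphic differentials on $K$.
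\end{proposition}

\noindent{\it Proof.} The class $\A_*[C]$ is the sum of the products of the images of conjugate cycles, which is ${\bf c}$. Over a small disc in the $x$-line, write $\pm u,\pm v$ for $\A$ on the four sheets of $C$. On the sheets of $K$ it equals $\pm u\pm v$. Every constant 2-form $\Omega$ on $\T$ satisfies
$$
(u+v)^*\Omega+(u-v)^*\Omega=2u^*\Omega+2v^*\Omega .
$$
Integrating over the $x$-line gives $\A_*[K]=2{\bf c}$. This yields the formula, and the degree follows from ${\bf c}^n=n!\,2^h[\T]$.

The choice $\Omega=i\,\xi\wedge\bar\xi$ shows that no nonzero holomorphic 1-form $\xi$ on $\T$ vanishes on $K$. The last claim follows, since $\dim\Prym(K,\sigma)=n$. $\square$

\section{Branching of the maps $\PP_{a,b}$ and their Galois group}

\paragraph{Zeros of the anti-symmetric differentials.}
Let $\eta$ be the line bundle of degree $k+1$ on $E$ which defines $\pi$. The Gauss map $\gamma(p)=(\omega_1(p):\dots:\omega_n(p))$ of $C$ factors through $E$, where it is given by the complete system $|\Omega^1_E\otimes\eta|$. This system has degree $n+h-1\ge2h$ and so has no base points. The same holds for $K$ and $\cal E$, with $h$ and $k$ exchanged.

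For a hyperplane $\xi\in\check{\mathbb P}^{n-1}$ let $\ZZ(\xi)\subset C\sqcup K$ be the set of zeros of $\langle\xi,\omega\rangle$. On a Zariski open set $U$ these zeros are simple, come in pairs $\{p,\sigma p\}$, and are locally holomorphic functions of $\xi$.

A subset $S\subset\ZZ(\xi)$ is called {\it admissible} if it contains no such pair. It has {\it type} $(a,b)$ if it has $a$ points on $C$ and $b$ points on $K$. It defines a germ
$$
\Sigma_S(\xi)=\sum_{p\in S}\A(p(\xi)),
$$
whose differential takes values in the hyperplane $\xi$.

\begin{lemma}\label{gauss}\begin{description}
\item{1)} If $n\ge3$, then $\gamma$ maps $E$ and $\cal E$ birationally onto two different curves. It embeds $E$ if $k\ge2$, and $\cal E$ if $h\ge2$.
\item{2)} If $n=2$, then $\A$ is birational onto its image on each curve, and the two images are not translates. For any two distinct $p,p'\in\ZZ(\xi)$ the germ $\A(p)-\A(p')$ is not constant.
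\end{description}
\end{lemma}

\noindent{\it Proof.} 1) For $k\ge2$ the system on $E$ has degree at least $2h+1$ and is very ample. Let $k=1$, so that $h\ge2$. By Riemann--Roch, two points of $E$ have the same image only if their sum belongs to $|\eta|$. So $\gamma$ is birational unless $|\eta|$ is the hyperelliptic pencil. In that case all sections of $\eta^2$ come from ${\mathbb P}^1$. Then $C$ is the pullback of a double covering of ${\mathbb P}^1$ with two branch points, and is hyperelliptic, contrary to our assumption. The same argument applies to $\cal E$.

If the two images coincide, then $h=k\ge2$. With $u,v$ as above, the four distinct collinear points $u',v',u'\pm v'$ give a divisor $D$ of degree 4 on $E$ which imposes only two conditions on $|\Omega^1_E\otimes\eta|$. Then $h^0(\eta^{-1}(D))=2$, which is impossible in degree $3-k\le1$.

2) Each curve is a smooth plane quartic with coordinates $X=\omega_2/\omega_1$, $w=\omega_0/\omega_1$, where $\omega_0$ is the symmetric differential. Its equation is even in $w$. It contains $w^4$, because $\omega_1,\omega_2$ have no common zero. Hence it has the form
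$$
(w^2-g_2(X))^2=f_4(X),\qquad\text{with}\quad \omega_1=\text{const}\cdot\frac{dX}{w(w^2-g_2)} .
$$
The zeros of $\langle\xi,\omega\rangle$ form a fibre of $X$, on which $w=\pm w_1,\pm w_2$. There the denominator takes the four distinct values $\pm w_1\sqrt{f_4}$, $\pm w_2\sqrt{f_4}$. This proves the last claim for $p,p'$ on the same curve.

Two branches of a curve with the same image have the same Gauss map, so $\A$ is birational on each curve. The images thus have the classes ${\bf c}$ and $2{\bf c}$ and are not translates. This gives the claim for $p,p'$ on different curves. $\square$

\begin{lemma}\label{sets}
Let $n\ge3$.
\begin{description}
\item{1)} Continuation along loops in $U$ permutes transitively the admissible sets of a given type $(a,b)$, $a+b\le n$.
\item{2)} Distinct admissible sets have distinct germs $\Sigma_S$.
\end{description}
\end{lemma}

\noindent{\it Proof.} Remove from $U$ the hyperplanes through singular points of $\gamma(E)\cup\gamma({\cal E})$. By Lemma \ref{gauss} and projective biduality, a general tangent hyperplane of $\gamma(E)$ has one simple tangency and is otherwise transversal to both curves. It also misses any given finite set. A small loop around such a hyperplane acts on $\ZZ(\xi)$ as
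\begin{equation}\label{swap}
(p\ p')(\sigma p\ \sigma p')
\end{equation}
for some zeros $p,p'\in C$ with $p'\ne p,\sigma p$.

The set of all triples $(p,p',\xi)$ with $p,p'\in\ZZ(\xi)\cap C$, $p'\ne p,\sigma p$, is Zariski open in a ${\mathbb P}^{n-3}$-bundle over an open subset of $C\times C$. It is therefore connected. By conjugation, the monodromy contains \eqref{swap} for {\it all} such $p,p'$. The same is true on $K$.

1) The permutations \eqref{swap} generate all permutations of the $n+h-1$ pairs on $C$ with an even number of reversals, and they fix the zeros on $K$. This group is transitive on admissible $a$-subsets if $a<n+h-1$. Otherwise $h=1$, $b=0$ and $k\ge2$. Then $E$ is embedded, and a loop around the hyperplanes through $\gamma(Q_1)$ reverses exactly one pair on $C$. The zeros on $K$ are treated alike.

2) Suppose $\Sigma_S=\Sigma_{S'}$, and put $e=1_S-1_{\sigma S}-1_{S'}+1_{\sigma S'}$. Then $\sum e(p)\A(p)=0$, where one point is taken from each pair. Apply \eqref{swap} and subtract:
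$$
(e(p)-e(p'))\,(\A(p)-\A(p'))=0 .
$$
The second factor is not constant, because $(p,p')$ fills an open subset of the square of the curve. So $e(p)=e(p')$. In the same way $e(p)=e(\sigma p')=-e(p')$. Hence $e=0$, which for admissible sets means $S=S'$. $\square$

\paragraph{The critical points.}
The next lemma serves both here and in Section 3.

\begin{lemma}\label{conormal}
Consider either of the following situations:
\begin{description}
\item{i)} $a+b=n-1$, ${\cal R}=Y_{a,b}$, and $B=\PP_{a,b}({\cal R})$;
\item{ii)} $a+b=n$, $\cal R$ is the divisor of the Jacobian determinant of $\PP_{a,b}$, and $B$ is a component of $\PP_{a,b}({\cal R})$ of codimension one.
\end{description}
Near a generic point $z\in B$ the tangent hyperplane $\xi=T_zB$ lies in $U$ and is a local coordinate on $B$. Every point of $\cal R$ over $z$ is an admissible set $S\subset\ZZ(\xi)$, and $\Sigma_S$ is the inverse of this coordinate. In case ii) each of these points has ramification index 2.
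\end{lemma}

\noindent{\it Proof.} In case i), $B$ is a hypersurface by Proposition \ref{class}. A covector $\xi$ annihilates the image of $d\PP_{a,b}$ at $y$ exactly when the divisor of $\langle\xi,\omega\rangle$ contains $y$ (\cite[Ch.~IV]{ACGH}). The scheme $I\subset Y_{a,b}\times\check{\mathbb P}^{n-1}$ of such pairs is locally given by $a+b$ equations and is finite over $\check{\mathbb P}^{n-1}$. Hence each of its components has dimension $n-1$ and dominates $\check{\mathbb P}^{n-1}$. Over $U$ the scheme $I$ is an unramified covering, and in particular it is reduced.

Since $z$ is generic, its fibre is finite. A point $y\in{\cal R}$ of this fibre is a generic point of a component of $\cal R$ which dominates $B$. The image of $d\PP_{a,b}$ at $y$ is a proper subspace containing $T_zB$, so it equals $T_zB$. As the cokernel has dimension one, $I\to{\cal R}$ is an isomorphism of schemes near $y$.

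Thus $(y,\xi)$ is a generic point of a component of $I$. It follows that $\xi\in U$, that $y$ is a subset $S\subset\ZZ(\xi)$, and that $\Sigma_S$ inverts $z\mapsto T_zB$. The set $S$ is admissible, since a pair $p+\sigma p$ could be moved within the fibre. Finally, $\cal R$ is reduced at $y$, so in case ii) the ramification index is 2. $\square$

\begin{proposition}\label{branch}
Let $a+b=n$ and $a,b\ge0$.
\begin{description}
\item{1)} If $n\ge3$, the branch divisor of $\PP_{a,b}$ is nonempty and irreducible, and the local monodromy around it is a transposition.
\item{2)} For every $n\ge2$ and every admissible $S$ of type $(a,b)$, the germ $\Sigma_S$ has generic rank $n-1$.
\end{description}
\end{proposition}

\noindent{\it Proof.} Without a branch divisor, $Y_{a,b}$ would be birational to an unramified covering of $\T$. This is impossible, because it has more than $n$ independent holomorphic 1-forms.

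Let $n\ge3$. By Lemma \ref{conormal}, each component of the branch divisor is locally parametrized by some $\Sigma_S$. Lemma \ref{sets}, item 1, then gives irreducibility and the assertion on ranks. By item 2 of that lemma, only one critical point lies over a generic branch point, so the local monodromy is a transposition. For $n=2$ the assertion on ranks is contained in Lemma \ref{gauss}. $\square$

\medskip
\noindent{\it Proof of Theorem \ref{main}, item 1.} Let $\T^\circ$ be the set of regular values and $G\subset{\mathfrak S}_d$ the monodromy group. Let $G_0\subset G$ be the image of the kernel of $\pi_1(\T^\circ)\to\Lambda$. This normal subgroup is generated by the local monodromies, and it is the monodromy group over ${\mathbb C}^n$. It suffices to show that $G_0={\mathfrak S}_d$.

Since $a\ge1$, the fundamental group of $\PP_{a,b}^{-1}(\T^\circ)$ maps onto $\Lambda$. Hence $G_0$ is transitive. For $n\ge3$ it is generated by transpositions, so it equals ${\mathfrak S}_d$. For $\PP_{2,0}$ we have $d=2$, and transitivity is enough.

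There remains $\PP_{1,1}$, for which different admissible sets may have equal germs. At a generic $\xi$, the derivatives $d\A(p)/d\xi$ at the four zeros on $C$ are distinct by Lemma \ref{gauss}, and so are those on $K$. Choose a real linear functional which separates the vectors in each quadruple, and on each curve take the zero where it is largest. The germ of the resulting set differs from the other 15 germs of type $(1,1)$. It parametrizes a branch curve, whose local monodromy is a transposition by Lemma \ref{conormal}. We now show that $G$ is primitive.

Suppose there are two blocks of size 4. As $G_0$ is transitive, some local monodromy exchanges them, and it is then a product of four disjoint transpositions. By Lemma \ref{conormal}, four sets of type $(1,1)$ have the same non-constant germ $\Sigma$. By Lemma \ref{gauss} these sets are disjoint, so they exhaust $\ZZ(\xi)$. Adding them gives $4\Sigma=0$, a contradiction.

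Suppose there are blocks of size 2. They define a nontrivial birational involution of $C\times K$ over $\T$. By the de Franchis theorem, each of its two components depends on one variable only. It therefore sends $(P,R)$ to $\phi(P),\psi(R)$ in some order, and
$$
\A(\phi(P))-\A(P)=\A(R)-\A(\psi(R))=\text{const}.
$$
So $P$ and $\phi(P)$ lie in the same set $\ZZ(\xi)$, and Lemma \ref{gauss} gives $\phi(P)=P$. Likewise $\psi(R)=R$, a contradiction.

A primitive group containing a transposition is symmetric, so $G={\mathfrak S}_8$. Its normal subgroup $G_0$ contains a transposition, so $G_0=G$. $\square$

\section{Theta-functions which invert the maps $\PP_{a,b}$}

\paragraph{The functions $\Xi_{r,s}$.}
Let $r+s=n-1$, and put
$$
\Theta_{r,s}=\PP_{r,s}(Y_{r,s}),\qquad m=2^{h+s-1}\binom{n-1}{s},\qquad L=2^km^n .
$$
The number $m$ is even, except when $h=1$, $s=0$, where $m=1$. Put $\kappa=(\frac12,0,\dots,0)$ if $m=1$, and $\kappa=0$ otherwise. For the $L$ classes $c\in(m\Delta)^{-1}{\mathbb Z}^n/{\mathbb Z}^n$ define
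$$
\theta_c(z)=\sum_{\nu\in{\mathbb Z}^n+c+\kappa}\exp\big(\pi i m\langle\nu,\tau\nu\rangle+2\pi i m\langle\nu,z+\kappa\rangle\big).
$$
These series form a basis (\cite[Ch.~3]{BL}) of the entire functions which satisfy, for all $\ell=\Delta N+\tau M\in\Lambda$,
\begin{equation}\label{qp}
\vartheta(z+\ell)=\chi(\ell)\exp\big(-\pi i m\langle M,\tau M\rangle-2\pi i m\langle M,z\rangle\big)\,\vartheta(z)
\end{equation}
with the character $\chi(\ell)=(-1)^{m(M_1+N_1)}$. Let $\vec\theta$ be the column of the $\theta_c$. Choose generic divisors $y_1,\dots,y_{L-1}\in Y_{r,s}$ and lifts $\zeta_j\in{\mathbb C}^n$ of the points $\PP_{r,s}(y_j)$. Set
\begin{equation}\label{Xi}
\Xi_{r,s}(z)=\det\big(\vec\theta(z),\,\vec\theta(\zeta_1),\dots,\vec\theta(\zeta_{L-1})\big).
\end{equation}

The following theorem replaces Riemann's parametrization of the theta-divisor. The main step is to find the characteristic, which plays the role of the vector of Riemann constants.

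\begin{theorem}\label{theta}
The map $Y_{r,s}\to\Theta_{r,s}$ is birational. The zero divisor of $\Xi_{r,s}$ is $\Theta_{r,s}$, with multiplicity one. Up to a constant factor $\Xi_{r,s}$ does not depend on the $\zeta_j$, and $\Xi_{r,s}(-z)=(-1)^m\,\Xi_{r,s}(z)$.
\end{theorem}

\noindent{\it Proof.} {\it Step 1: the class.} Birationality follows from Lemmas \ref{sets} and \ref{conormal} if $n\ge3$, and from Lemma \ref{gauss} if $n=2$. By Proposition \ref{class}, the intersection number of $\Theta=\Theta_{r,s}$ with the 2-cycle $\la_j\wedge\mu_j$ is
$$
2^s\binom{n-1}{s}\prod_{l\ne j}\frac2{\delta_l}=m\delta_j ,
$$
and it is zero for the other coordinate 2-cycles. The automorphy factor in \eqref{qp} has this same Chern class. By the Appell--Humbert theorem, $\Theta$ is the divisor of an entire function $\vartheta$ satisfying \eqref{qp} with {\it some} unitary character $\chi$.

\smallskip
{\it Step 2: multiplicities at half-periods.} Let $H$ be the group generated by the half-periods $\A(Q_j)$. We have $\A(Q_1)=0$. Also $\sum_j\A(Q_j)=0$, because $\sum_j Q_j$ is linearly equivalent to the pullback of a divisor on $E$. Hence $|H|\le4^k$, so $H$ contains at most a quarter of the $4^n$ half-periods.

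A $\sigma$-invariant divisor is a sum of pairs $p+\sigma p$ and of points $Q_j,Z_j$, so its image lies in $H$. If $e\notin H$ is a half-period, the $\sigma$-invariant scheme $F=\PP_{r,s}^{-1}(e)$ therefore lies in the open set $Y^*\subset Y_{r,s}$ where $\sigma$ acts freely.

The multiplicity of a variety at a point is the degree of the Segre class of that point. Under a proper surjective map of degree $q$, the Segre class of the preimage of a subscheme pushes forward to $q$ times the class of the subscheme (\cite[Prop.~4.2 and \S4.3]{Ful}). Applying this to $Y_{r,s}\to\Theta$ and to $Y^*\to Y^*/\sigma$, we get
$$
\text{mult}_e\Theta=\deg s(F,Y^*)=2\deg s(F/\sigma,Y^*/\sigma).
$$
Thus the multiplicity is even, possibly zero, at every half-period outside $H$.

\smallskip
{\it Step 3: the character.} Since $\Theta=-\Theta$, the quotient $\vartheta(-z)/\vartheta(z)$ is entire with periodic modulus. So it is a constant $\varepsilon=\pm1$, and $\chi^2=1$. Now \eqref{qp} gives
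$$
\vartheta(\tfrac\ell2+z)=\rho(\ell)\,e^{-2\pi i m\langle M,z\rangle}\,\vartheta(\tfrac\ell2-z),\qquad
\rho(\ell)=\varepsilon\chi(\ell)(-1)^{m\langle M,\Delta N\rangle}.
$$
The terms of lowest order show that $\rho(\ell)$ is the parity of the multiplicity at $\ell/2$. Regard $\rho$ as a function on half-periods. By Step 2 it equals 1 outside $H$, hence on at least three quarters of them. For even $m$ this forces $\chi=1$ and $\varepsilon=1$.

If $m=1$, then $h=1$ and $\rho=\varepsilon\chi\cdot(-1)^{M_1N_1}$. If $\chi$ depended on a coordinate other than $M_1,N_1$, then $\rho$ would equal $-1$ on half of the points. So $\rho$ is a function of $(M_1,N_1)$ mod 2. It equals $-1$ on an odd number of the four classes, hence on exactly one. This class lies in $H$ and has $4^k$ elements, so it equals $H$ and contains 0. It follows that $\varepsilon=-1$ and $\chi=(-1)^{M_1+N_1}$.

\smallskip
{\it Step 4: the determinant.} We have shown that $\vartheta$ is a linear combination of the $\theta_c$. Any combination vanishing on $\Theta$ is a multiple of $\vartheta$, because the quotient is holomorphic on $\T$. The vectors $\vec\theta(\zeta)$, with $\zeta$ over $\Theta$, therefore span a hyperplane of ${\mathbb C}^L$. As $\Theta$ is irreducible, $L-1$ generic ones form a basis of it. So \eqref{Xi} is a nonzero multiple of $\vartheta$. $\square$

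\paragraph{The inversion theorem.}
Let again $a+b=n$, $a\ge1$. Write $\Xi_p=\Xi_{a-1,b}$ for $p\in C$ and $\Xi_p=\Xi_{a,b-1}$ for $p\in K$, and put
$$
F_z(p)=\Xi_p(z-\A(p)),\qquad p\in C\sqcup K .
$$
This function is multivalued, but its divisor is well defined. Items 2 and 3 of Theorem \ref{main} are contained in the next statement.

\begin{theorem}\label{inv}\begin{description}
\item{1)} The fibre $\PP_{a,b}^{-1}(z)$ is finite if and only if $F_z$ vanishes identically on neither curve. In that case $\dv F_z$ is the sum of the $d$ preimages, counted with multiplicity.
\item{2)} For generic $z$ the $nd$ zeros of $F_z$ are simple. Two distinct zeros $p,p'$ belong to the same preimage if and only if
\begin{equation}\label{match}
\sum_{j=1}^n\frac{\partial\,\Xi_p}{\partial z_j}\big(z-\A(p)\big)\;\omega_j(p')=0 .
\end{equation}
\end{description}
\end{theorem}

\noindent{\it Proof.} 1) By Theorem \ref{theta}, $F_z(p)=0$ exactly when $p$ occurs in some preimage of $z$. This gives the first claim. The divisor $\{F_z(p)=0\}\subset C\times\T$ is isomorphic to $C\times\Theta_{a-1,b}$. So it is reduced and birational to $C\times Y_{a-1,b}$, and similarly for $K$. Hence for generic $z$ the zeros are simple, and they correspond bijectively to the pairs formed by a preimage and one of its points. The equality of divisors extends by continuity to all $z$ with finite fibre.

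2) Let $p$ belong to the preimage $y$, and put $S=y-p$. The gradient $\xi$ in \eqref{match} defines the tangent hyperplane of $\{\Xi_p=0\}$ at the generic point $z-\A(p)$. By Lemma \ref{conormal}, $S$ is an admissible subset of $\ZZ(\xi)$, so \eqref{match} holds for $p'\in S$. Moreover, $(p,\xi)$ are local coordinates on $\T$, with $z=\A(p)+\Sigma_S(\xi)$.

Suppose that a zero $p'\notin y$ satisfies \eqref{match} identically near $z$. Then $p'\in\ZZ(\xi)$, so $p'$ depends on $\xi$ alone. Put $t(\xi)=\Sigma_S(\xi)+\A(\sigma p')$. The points
\begin{equation}\label{move}
\A(p)+t(\xi)=z-\A(p')
\end{equation}
all lie on the hypersurface $\{\Xi_{p'}=0\}$.

The germ $t$ has rank $n-1$. If $\sigma p'\notin S$, this is Proposition \ref{branch} for the admissible set $S\cup\{\sigma p'\}$. If $\sigma p'\in S$, then $t$ is $\Sigma_S$ with one of its $n-1$ terms doubled. Since $\Sigma_S$ has rank $n-1$, these terms move independently in independent directions, and doubling preserves the rank.

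So the image of $dt$ is the hyperplane $\xi$, which does not contain $\gamma(p)$ for generic $p$. The points \eqref{move} then fill an open subset of $\T$, a contradiction. $\square$

\medskip
Symmetric functions of the zeros now follow by the classical residue method (\cite{Dub}). Let $\varphi$ be a meromorphic function on one of the curves, finite at the zeros of $F_z$. Cut the curve along canonical cycles $\alpha_l,\beta_l$ which avoid these zeros and the poles of $\varphi$. Write the period of a cycle $\alpha$ as $\Delta N(\alpha)+\tau M(\alpha)$. By \eqref{qp}, continuation along $\alpha$ adds $-2\pi i m\langle M(\alpha),\omega\rangle$ to $d\log F_z$. Integrating $\varphi\,d\log F_z$ over the boundary of the cut surface gives
\begin{equation}\label{sym}
\begin{split}
\sum_{F_z(p)=0}\varphi(p)={}&m\sum_l\Big(\oint_{\alpha_l}\varphi\,\langle M(\beta_l),\omega\rangle-\oint_{\beta_l}\varphi\,\langle M(\alpha_l),\omega\rangle\Big)\\
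&-\sum_{\varphi(p)=\infty}\res_p\varphi\,d\log F_z .
\end{split}
\end{equation}
The first sum on the right does not depend on $z$.

\section{The separating variables of the Clebsch system and of its extension.}

\paragraph{The two equations of degree 8.}
Suppose that $\Phi\Psi$ has seven distinct roots, and let $s_1,\dots,s_4$ be those of $\Psi$. Then the curves \eqref{curves} are smooth plane quartics. The curve $C$ covers $E=\{y^2=\Phi\}$, with $Q_j=(s_j,0)$, and (T) holds.

As in \cite{FMS2}, up to the sign of $W$, identify $(x,W)\in K$ with the divisor $(x,w_1)+(x,w_2)$, where
$$
w_1+w_2=-\sqrt2\,W,\qquad w_1w_2=W^2-g .
$$
Since $w_1^2-g=g-w_2^2=(w_1^2-w_2^2)/2$, we have
$$
\frac1{w_1(w_1^2-g)}+\frac1{w_2(w_2^2-g)}=\frac{-2}{w_1w_2(w_1+w_2)}=\frac{\sqrt2}{W(W^2-g)} .
$$
So \eqref{quad} says that $\PP_{1,1}(P,R)=z$, where $z$ is an invertible affine function of $(t_1,t_2)$. The function $\Xi_{1,0}$ has the same zeros as the function $\Xi^*$ of \cite{FMS2}. The even second order function $\Xi_{0,1}$ takes the place of the genus 9 covering used there.

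Choose $u(\la),v(\la)\in{\mathbb C}^2$ so that $\pm u,\pm v$ represent the values of $\A$ at the points of $C$ over $x=\la$. Put
\begin{align*}
U_1(\la,z)&=(\la-s_1)^8\prod_{e\in\{\pm u,\,\pm v\}}\frac{\Xi_{0,1}(z+e)}{\Xi_{0,1}(e)},\\
U_2(\la,z)&=(\la-s_1)^4\,\Phi(\la)\prod_{e\in\{\pm u\pm v\}}\frac{\Xi_{1,0}(z+e)}{\Xi_{1,0}(e)} .
\end{align*}

\begin{theorem}\label{clebsch}\begin{description}
\item{1)} The map $\PP_{1,1}$ is finite. Its branch curve is the union of $\A(C)$ and the curve traced by $2u(\la)+v(\la)$.
\item{2)} For every $z$, the functions $U_1$ and $U_2$ are nonzero polynomials in $\la$ of degree at most 8. Their roots are the eight values of $x_1$ and of $x_2$ respectively, a drop in degree meaning a root at infinity.
\item{3)} Each of the two polynomials has Galois group ${\mathfrak S}_8$ over the field of all meromorphic functions of $(t_1,t_2)$. In particular, neither $x_1$ nor $x_2$ can be expressed by radicals in the phase variables of the Clebsch system.
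\end{description}
\end{theorem}

\noindent{\it Proof.} 1) An infinite fibre would make $\A(K)$ a translate of $-\A(C)=\A(C)$, contrary to Lemma \ref{gauss}. In the coordinates $t_1,t_2$ the Gauss map of both curves is $(1:x)$, so the critical curve is $\{x_1=x_2\}$. Its image consists of the points $\pm u$, $\pm v$, $\pm2u\pm v$, $\pm u\pm2v$. The last eight are the values of $2u+v$ for the eight choices of $(u,v)$.

2) By \eqref{qp}, on each curve the function
$$
p\mapsto\frac{\Xi_p(z-\A(p))\;\Xi_p(z+\A(p))}{\Xi_p(-\A(p))\;\Xi_p(\A(p))}
$$
is single-valued and $\sigma$-invariant. The products in $U_1,U_2$ are its norms from $E$ and from $\cal E$ to the $x$-line. They are thus rational in $\la$, with divisors $x_*(\dv F_z-\dv F_0)$ taken on the respective curves.

It remains to find the fibre over $z=0$. It contains the four points $(Q_1,Z_j)$, where $x(Z_j)=-j_1,-j_2,-j_3,\infty$. Let $P^+,P^-$ be the two points of $C$ over $s_1$ other than $Q_1$. The fibre also contains the two points $(\sigma P^\pm,\,Q_1+P^\pm)$. These lie on the critical curve, so each has multiplicity at least 2. As the degree is 8, we have found the whole fibre. By Theorem \ref{inv}, the divisor $x_*\dv F_0$ equals $8(s_1)$ for $C$, and $4(s_1)+(-j_1)+(-j_2)+(-j_3)+(\infty)$ for $K$. This gives the stated factors.

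3) The group ${\mathfrak S}_8$ is primitive, so the eight values of $x_1$ are either generically distinct or all equal. By Theorem \ref{inv} they come from eight distinct points of $C$, while $x$ has degree 4 on $C$. So they are distinct, and the same holds for $x_2$. The first claim now follows from Theorem \ref{main}. The second follows because ${\mathfrak S}_8$ is not solvable and, on a generic invariant torus, the phase variables are meromorphic in the times (\cite{AvM,Hai}). $\square$

\medskip
In this case the rule \eqref{match} attaches to a zero $P\in C$ the value
$$
x_2=-\frac{\partial_{t_1}\Xi_{0,1}}{\partial_{t_2}\Xi_{0,1}}\,\big(z-\A(P)\big).
$$
This is the theta-function form of the relation $x_2=-\partial_{t_1}x_1/\partial_{t_2}x_1$ of \cite{FMS1}.

\paragraph{The extended Clebsch and Manakov systems.}
The quadratures of \cite{Skr} involve three points on the genus 5 curve
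$$
C:\quad \Phi(x)w^4+G(x)w^2+\tfrac14\,l(x)^2=0 .
$$
The coefficients of the cubic $G$ and of the linear polynomial $l$ are constants of motion, which we take generic. The three differentials are
\begin{equation}\label{ext}
\frac{2xw^3\,dx}{4\Phi w^4-l^2},\qquad \frac{2w^3\,dx}{4\Phi w^4-l^2},\qquad \frac{l\,w\,dx}{4\Phi w^4-l^2} .
\end{equation}
The first open problem of \cite{Skr} asks for their inversion in terms of theta-functions of the Prym variety.

\begin{theorem}
These quadratures define the map $\PP_{3,0}$ with $h=2$, $k=1$. For generic times they have four solutions, with Galois group ${\mathfrak S}_4$. The twelve points of these solutions are the zeros of $\Xi_{2,0}(z-\A(P))$, where $z$ is affine in the times and $\Xi_{2,0}$ is the even second order function \eqref{Xi}. Their symmetric functions are given by \eqref{sym}, and \eqref{match} divides them into the four triples.
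\end{theorem}

\noindent{\it Proof.} Put $y=2\Phi w^2+G$. The quotient of $C$ by $w\mapsto-w$ is the genus 2 curve $E=\{y^2=G^2-\Phi l^2\}$, on which
$$
w^2=\frac{y-G}{2\Phi}=-\frac{l^2}{2(y+G)} .
$$
This function has three simple poles over the roots of $\Phi$, a simple zero over $x=\infty$, and a double zero over the root of $l$. So $C\to E$ has four branch points and satisfies (T). In particular, $C$ is not hyperelliptic.

Since $4\Phi w^4-l^2=4w^2y$, the differentials \eqref{ext} equal
$$
\frac w2\,\frac{x\,dx}y,\qquad \frac w2\,\frac{dx}y,\qquad \frac1{4w}\,\frac{l\,dx}y .
$$
They are anti-symmetric and linearly independent. They are also holomorphic. Indeed, the poles of $w^{\pm1}$ on $C$ are simple. Each lies either at a ramification point, where holomorphic differentials pulled back from $E$ vanish, or at a zero of $l$. Thus \eqref{ext} is a basis of the anti-symmetric holomorphic differentials, and Theorem \ref{main} applies with $d=4$ and $m=2$. $\square$

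\end{document}
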